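# Parameterized Broadcast Networks with Registers: a Short Proof for Coverability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of arbitrarily many identical agents that keep identifiers in registers and exchange them by unreliable broadcasts, one identifier per message. Guillou, Mascle and Waldburger proved that coverability in these networks is decidable and $\mathbf F_{\omega^\omega}$-complete. We give a short, self-contained proof of their theorem. A state is not coverable exactly when a single agent, examined in isolation, respects a suitable *contract* on the messages sent with each identifier. A finite-state search checks a contract, and one application of the Length function theorem bounds its size.

## 1 Introduction

In a Broadcast Network of Register Automata (BNRA), an unknown number of agents run the same finite protocol. Each agent has a few registers, and no two registers of the network start with the same value. A message consists of a type, taken from a finite set, and the content of one register of the sender. It reaches an arbitrary subset of the other agents, who may store its value or compare it with one they hold. The coverability problem asks whether some agent can reach a given state.

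The model is due to Delzanno, Sangnier and Traverso [4], whose PSPACE upper bound for coverability was later withdrawn [11]. Guillou, Mascle and Waldburger [7] then showed that the problem is decidable and complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$. Their upper bound represents runs by unfolding trees with two kinds of nodes, linked through decompositions of words. It shortens the local run at each node by a pumping argument of non-elementary cost. It then rearranges the tree by altitude and applies the Length function theorem twice.

This paper proves the same theorem, for the same model, without these constructions. We attach to each value its *history*, the sequence of message types sent with it so far. A contract says which histories are forbidden, and which ones allow a register that has stored a value to send a given message. We check a contract on one agent, with each value replaced by its history. All data values disappear from this check, so pumping amounts to removing loops in a finite graph. In particular, a contract that fails the check fails because of short words. We can therefore build a correct contract by adding one short clause at a time, and these clauses form a controlled bad sequence.

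**Related work.** Without registers, coverability is solved by a polynomial-time saturation procedure [5]. Abdulla et al. [1] study register machines that communicate through shared registers, a model they describe as incomparable with ours.

Several ideas below come from [7]. Our two kinds of clauses correspond to its boss and follower specifications. Serving an agent with independent copies of runs is its copycat principle, and our lower bound is a trimmed version of its reduction. That paper also treats the target problem and the case of one register, which we do not revisit.

The closest proof we know of is in Mascle's thesis [10], which solves the more general problem of controller synthesis. We describe it from memory and have not compared the two proofs line by line. It uses invariants made of a downward-closed set of words and one upward-closed set per message type, and bounds them with the Length function theorem. Contracts carry the same information, so neither this shape of invariant nor the plan of finding a small one is new. As we recall it, that proof retains decompositions and checks an invariant by solving a game. Our contribution is the check of Section 3.1, which follows each register separately against the whole history of its value and needs neither device.

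The check is a form of rely-guarantee, or thread-modular, reasoning [6,9]. The pumping step uses Simon's congruence [14]. Growing a contract from its failures resembles learning from counterexamples [2].

**Overview.** Section 2 presents the model and the classical results we use, and proves the lower bound. Section 3 defines contracts, shows that they characterize non-coverability, and bounds their size.

## 2 Preliminaries

### 2.1 Definitions of the Model

**Definition 1.** A *protocol* with $r$ registers is a tuple $\mathcal P=(Q,\mathcal M,\Delta,q_0)$ of finitely many states, message types and transitions, with an initial state $q_0\in Q$. A transition is a triple $(q,\mathit{op},q')$, where $\mathit{op}$ is a *broadcast* $\mathbf{br}(m,i)$ or a *reception* $\mathbf{rec}(m,i,\alpha)$, for $m\in\mathcal M$, $1\le i\le r$ and $\alpha\in\{\downarrow,=,\ne,*\}$. We set $|\mathcal P|=|Q|+|\mathcal M|+|\Delta|+r$.

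**Definition 2 (Semantics).** A *configuration* gives a state and $r$ register values in $\mathbb N$ to each agent of a finite non-empty set. It is *initial* if all agents are in $q_0$ and all registers of all agents hold distinct values.

In a *step*, one agent takes a transition labelled $\mathbf{br}(m,i)$. It thereby sends the message $(m,v)$, where $v$ is the value in its register $i$. Every other agent either does nothing or takes a transition labelled by some $\mathbf{rec}(m,j,\alpha)$:

- if $\alpha$ is $\downarrow$, it *stores* $v$ in its register $j$;
- if $\alpha$ is $=$ (resp. $\ne$), its register $j$ must hold $v$ (resp. another value);
- if $\alpha$ is $*$, there is no condition.

Only stores modify registers. An *initial run* is a finite sequence of steps from an initial configuration, together with the transitions taken.

**Definition 3.** A state is *coverable* if some initial run brings an agent to it. The problem COVER asks, given $\mathcal P$ and $q_f\in Q$, whether $q_f$ is coverable.

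At any point of a run, the *history* of a value $v$ is the word of $\mathcal M^*$ listing the types of the messages sent with $v$ so far, by all agents. A register is an *original* until its agent first stores a value in it, and a *copy* from then on, whatever value is stored. Two originals never hold the same value.

**Example 4.** Consider the protocol with one register and transitions

$$q_0\xrightarrow{\mathbf{br}(m_1,1)}q_1,\qquad q_0\xrightarrow{\mathbf{br}(m_2,1)}q_2\xrightarrow{\mathbf{rec}(m_3,1,=)}q_f,$$

$$q_0\xrightarrow{\mathbf{rec}(m_1,1,\downarrow)}q_3\xrightarrow{\mathbf{rec}(m_2,1,=)}q_f,\qquad q_3\xrightarrow{\mathbf{br}(m_3,1)}q_3.$$

No value is sent with both $m_1$ and $m_2$, and a value is sent with $m_3$ only after it has been sent with $m_1$. Hence $q_f$ is not coverable. Contracts will express facts of these two kinds.

### 2.2 Classical Definitions

**Fast-growing hierarchy.** For a strictly increasing function $h$, let $(F_{h,\alpha})_\alpha$ be the fast-growing hierarchy with base function $F_{h,0}=h$. We refer to [12] for this hierarchy and for the class $\mathbf F_{\omega^\omega}$. We need one fact from [12, Sect. 4]: if $e$, $f$ and $h$ are primitive recursive, then every problem solvable in time $e(F_{h,\omega^\omega}(f(n)))$ is in $\mathbf F_{\omega^\omega}$.

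**Well-quasi-orders.** We write $u\preceq w$ if $u$ is a (scattered) *subword* of $w$. A sequence of words $w_0,w_1,\dots$ is *bad* if there are no $i<j$ with $w_i\preceq w_j$. Over a finite alphabet, bad sequences are finite [8]. We use the following quantitative form, where $g^i$ is the $i$-th iterate of $g$.

**Theorem 5 (Length function theorem [13]).** *Let $g$ satisfy $g(x+1)>g(x)>x$ for all $x$, let $h(x)=x\,g(x)$, and let $n\ge2$. Over an alphabet of at most $n$ letters, a bad sequence $w_0,w_1,\dots$ with $|w_i|<g^i(n)$ for all $i$ has at most $F_{h,\omega^\omega}(n^2)$ terms.*

For $p\ge 2$ letters, Lemma 5.1 and Proposition 5.2 in the full version of [13] give the sharper bound $F_{h,\omega^{p-1}}(pn)$, which is at most ours when $p\le n$.

### 2.3 The Lower Bound, Using Lossy Channel Systems

A *lossy channel system* (LCS) has a finite set $\mathit{Loc}$ of locations, a finite alphabet $\Sigma$ disjoint from $\mathit{Loc}$, and finitely many rules. Its configurations are the pairs in $\mathit{Loc}\times\Sigma^*$. A rule $(\ell,\mathsf{write}(x),\ell')$ allows a step $(\ell,w)\to(\ell',w')$ when $w'\preceq wx$. A rule $(\ell,\mathsf{read}(x),\ell')$ allows it when $xw'\preceq w$. Deciding whether a location $\ell_f$ is reachable from $(\ell_0,\varepsilon)$ is $\mathbf F_{\omega^\omega}$-hard [3,12].

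**Proposition 6.** *COVER is $\mathbf F_{\omega^\omega}$-hard, already with two registers.*

*Proof.* Given an LCS, let $\mathcal M=\mathit{Loc}\cup\Sigma$. Abbreviate $\mathbf{br}(y,1)$, $\mathbf{rec}(y,2,\downarrow)$ and $\mathbf{rec}(y,2,=)$ as $!y$, ${\downarrow}y$ and $?y$. Let $R=(\sum_{y\in\Sigma}{?y}\;{!y})^*$. The protocol has one branch for each of the following expressions. The branches share only $q_0$ and never return to it.

- $!\ell_0$;
- ${\downarrow}\ell\;\,{!\ell'}\;R\;\,{!x}$, for each rule $(\ell,\mathsf{write}(x),\ell')$;
- ${\downarrow}\ell\;\,{?x}\;\,{!\ell'}\;R$, for each rule $(\ell,\mathsf{read}(x),\ell')$;
- ${\downarrow}\ell_f$, which ends in $q_f$.

Call *output* of an agent the sequence of types that it has broadcast.

We first show, by induction on the length of an initial run, that every non-empty output is a word $\ell w$ with $(\ell,w)$ reachable. This is clear on the first branch. Suppose that an agent on the branch of a rule from $\ell$ to $\ell'$ has just broadcast. Only register 1 is ever sent, and it is never overwritten, so all messages received by this agent came from one sender. By induction, that sender's output is $\ell w$ for a reachable $(\ell,w)$. The output of our agent is then $\ell'w'$, with $w'\preceq wx$ for a write and $xw'\preceq w$ for a read. So $(\ell',w')$ is reachable. It follows that $\ell_f$ is reachable if $q_f$ is coverable.

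Conversely, we show by induction on executions of the LCS that, for each reachable $(\ell,w)$, some initial run has an output with subword $\ell w$. The first branch handles $(\ell_0,\varepsilon)$. For a step $(\ell,w)\to(\ell',w')$, take a run for $(\ell,w)$ and add a fresh agent on the branch of the rule used. From that output, it receives $\ell w$ for a write and $\ell xw'$ for a read. It makes its own broadcasts as soon as it can, and nobody receives them. Its output is $\ell'wx$ or $\ell'w'$ respectively, as required. If $\ell_f$ is reachable, one more agent can receive $\ell_f$ and enter $q_f$. ∎

## 3 Coverability Decidability via Contracts

We now prove the theorem of [7].

**Theorem 7.** *COVER for BNRA is decidable and $\mathbf F_{\omega^\omega}$-complete.*

Only the upper bound remains. Throughout this section we fix an instance $(\mathcal P,q_f)$.

### 3.1 Contracts and Views

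**Definition 8.** A *clause* is a pair $(w,x)\in\mathcal M^*\times(\mathcal M\cup\{\bot\})$. Its *size* is $|w|+1$. A *contract* is a set $C$ of clauses such that $(w,x)\in C$ and $w\preceq w'$ imply $(w',x)\in C$. A set of clauses *generates* the least contract containing it.

Given $C$, we say that $w$ is *forbidden* if $(w,\bot)\in C$, and that $w$ *unlocks* $m$ if $(w,m)\in C$.

The intended reading is that a forbidden history never occurs, and that a copy sends $m$ only when the history of its value unlocks $m$. We accordingly describe a register by a pair $(t,w)$, with a tag $t\in\{\mathsf{orig},\mathsf{copy}\}$ and a word $w\in\mathcal M^*$. Its rights are as follows.

| Register | *may send* $m$ if | *may hear* $m$ if |
|---|---|---|
| $(\mathsf{orig},w)$ | $wm$ is not forbidden | $wm$ is not forbidden and $w$ unlocks $m$ |
| $(\mathsf{copy},w)$ | $wm$ is not forbidden and $w$ unlocks $m$ | $wm$ is not forbidden |

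The first column is what a register guarantees. The second is what it assumes of the other registers holding the same value. An original can assume more, because all those other registers are copies.

**Definition 9.** A *view* is a tuple $(q,(t_1,w_1),\dots,(t_r,w_r))$ of a state and $r$ such pairs. The *initial view* has state $q_0$ and all pairs equal to $(\mathsf{orig},\varepsilon)$. Under a contract $C$, a view has the following *moves*.

A *silent move* appends $m$ to $w_i$, provided that register $i$ may hear $m$. Every other move follows a transition $(q,\mathit{op},q')$, sets the state to $q'$, and acts according to $\mathit{op}$:

- $\mathbf{br}(m,i)$: register $i$ may send $m$, and $m$ is appended to $w_i$;
- $\mathbf{rec}(m,i,=)$: register $i$ may hear $m$, and $m$ is appended to $w_i$;
- $\mathbf{rec}(m,i,\downarrow)$: register $i$ becomes $(\mathsf{copy},wm)$, for any $w$ such that $wm$ is not forbidden;
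- $\mathbf{rec}(m,i,\ne)$ or $\mathbf{rec}(m,i,*)$: the one-letter word $m$ is not forbidden, and no register changes.

A view is *faulty* if $q=q_f$, or if there is a transition $(q,\mathbf{br}(m,i),q')$ such that register $i$ may not send $m$. The contract is *safe* if no faulty view is reachable by moves from the initial view.

A view does not record whether two registers hold the same value, and it treats $\ne$ like $*$. We will see that neither omission matters.

**Example 10.** For the protocol of Example 4, take the contract generated by $(m_1m_2,\bot)$ and $(m_1,m_3)$. The reachable views are the initial view and

- $(q_1,(\mathsf{orig},w))$ with $w\in m_1m_3^*$,
- $(q_2,(\mathsf{orig},m_2))$,
- $(q_3,(\mathsf{copy},w))$ with $m_1\preceq w$ and $m_1m_2\not\preceq w$.

In $q_2$ the register may not hear $m_3$. In $q_3$ it may send $m_3$ but may not hear $m_2$. None of these views is faulty, so the contract is safe.

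### 3.2 Soundness and Completeness

**Lemma 11.** *If some contract is safe, then $q_f$ is not coverable.*

*Proof.* Fix a safe contract and an initial run. At each point of the run, give each agent the view made of its state and, for each register, its tag and the history of its value. We show by induction that all these views are reachable. The lemma follows, since no reachable view has state $q_f$.

At the start, all agents have the initial view. Consider a step that broadcasts $(m,v)$, and let $w$ be the history of $v$ before it. The sender's view is reachable, hence not faulty, so the sending register may send $m$. In particular $wm$ is not forbidden, and neither is its subword $m$.

Every other register of the network that holds $v$ may hear $m$. For a copy, this only requires that $wm$ is not forbidden. If an original holds $v$ and is not the sending register, then the sending register is a copy, so $w$ also unlocks $m$.

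Each agent that takes a transition in this step can therefore make the corresponding move, choosing the word $wm$ in the case of a store. After that, every agent makes a silent move on each of its registers that holds $v$ and still carries $w$. This yields its view after the step. ∎

For the converse, we read a contract off the true behaviour of the protocol. Let $\star$ be an extra value, held by no register initially. An *open run* is like an initial run, except that it may also contain *input steps*. In an input step, a message $(m,\star)$ comes from outside, and any set of agents may receive it. The *input* of the run is the sequence of the types of these messages.

**Definition 12.** In the *canonical contract* $C^*$,

- $w$ is forbidden if it is not a subword of any history of any initial run;
- $w$ unlocks $m$ if some open run with input $w$ ends with an agent broadcasting $(m,\star)$.

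This is indeed a contract. The first condition clearly passes to superwords. So does the second, because we can insert input steps that nobody receives.

**Lemma 13.** *Let $(q,(t_1,w_1),\dots,(t_r,w_r))$ be a view reachable under $C^*$.*

1. *Some initial run ends with an agent $a$ in state $q$ such that, for all $i$, the history of the value in register $i$ of $a$ has $w_i$ as a subword.*
2. *For each $i$ with $t_i=\mathsf{copy}$, some open run with input $w_i$ ends with an agent $a$ in state $q$ holding $\star$ in register $i$.*

*Proof.* Fix a sequence of moves leading to the view. The stores in a given register cut this sequence into *periods* of that register: an *original period*, followed by one *copy period* starting at each store. During a period the register's word only grows. Each of its letters is *written* by some move. A store writes all letters of the word it chooses, and any other move writes at most one letter.

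We build a run in which an agent $a$ takes the transitions of the moves. Each period will have a value, which $a$ holds in the register during that period. Whenever a letter is written, it will really be broadcast with the value of its period. This proves item 1.

The value of an original period is the initial value of that register of $a$. The agent is assisted by the following *helper* runs.

- **(H1) One for each copy period.** The final word $w$ of the period is not forbidden, as the move that produced it checked this. Take an initial run in which the history of some value has $w$ as a subword, and mark broadcasts of this value that spell $w$. This is the value of the period.
- **(H2) One for each silent or equality move in an original period.** Say that the move appends $m$ to $w$. Then $w$ unlocks $m$. Take an open run with input $w$ that ends by broadcasting $(m,\star)$.
- **(H3) One for each move with operation $\mathbf{rec}(m,i,\ne)$ or $\mathbf{rec}(m,i,*)$.** The word $m$ is not forbidden. Take an initial run that ends with a broadcast of type $m$.

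Rename agents and values so that $a$ and the helpers have pairwise disjoint agents and initial values. Together they form an initial configuration. In each helper (H2), replace $\star$ by the value of the original period concerned. This value occurs nowhere else in that helper, so its tests keep their outcomes.

Each helper executes its own steps in order, and may pause between them. A broadcast is not received outside the helper or agent that makes it, unless we say so. We process the moves in order, with three cases.

*The move writes in a copy period.* Advance the helper (H1) of the period through the marked broadcasts of the letters written. If the move is a store or an equality test, $a$ receives the last of them. If the move is a broadcast, $a$ then makes this broadcast as well.

*The move writes the $k$-th letter $m$ of an original period.* Each helper (H2) of a later move of this period has $m$ as its $k$-th input letter, and has been given the first $k-1$. Advance each of them until just before its $k$-th input step. We now have $m$ broadcast with the value of the period. If the move is a broadcast, $a$ does it. Otherwise the move has its own helper (H2), which has been given its whole input; we run it to its end, and its last step is the broadcast we need. The waiting helpers use this broadcast as their input step. If the move is an equality test, $a$ receives it too.

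*The move is a reception with $\ne$ or $*$.* Run its helper (H3) to the end, and let $a$ receive the last broadcast. The value sent belongs to this helper, so it differs from all values held by $a$.

In each case the transition of $a$, if there is one, is enabled, and the letters written are broadcast with the right value. This proves item 1.

For item 2, change only the last period of register $i$, which is a copy period with final word $w_i$. Give it the value $\star$, and replace its helper (H1) by input steps spelling $w_i$. The same construction then yields the required open run. ∎

**Corollary 14.** *If $q_f$ is not coverable, then $C^*$ is safe.*

*Proof.* Take a reachable view, with the notation of Lemma 13. By item 1, its state $q$ is coverable, so $q\ne q_f$. Let $(q,\mathbf{br}(m,i),q')$ be a transition. Extending the run of item 1 by this broadcast of $a$ shows that $w_im$ is not forbidden. If $t_i=\mathsf{copy}$, extending the run of item 2 shows that $w_i$ unlocks $m$. So register $i$ may send $m$, and the view is not faulty. ∎

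### 3.3 Bounding the Size of a Safe Contract

We first show that a contract with short generators can only fail because of short words. For $n\in\mathbb N$, set

$$K=2^{n^n},\qquad N=n(2K)^n,\qquad g(n)=K+N+2.$$

The function $g$ is elementary and independent of $\mathcal P$. It satisfies $g(n+1)>g(n)>2n$.

**Lemma 15.** *Let $n\ge|\mathcal P|$, and let $C$ be generated by clauses of size less than $n$.*

1. *Given these clauses, one can decide whether $C$ is safe in time elementary in $n$.*
2. *If $C$ is unsafe, then so is every contract that agrees with $C$ on all clauses of size less than $g(n)$.*

*Proof.* Call two words *equivalent* if they have the same subwords of length at most $n$. There are at most $(|\mathcal M|+1)^n\le n^n$ words of length at most $n$, hence at most $K$ classes. Appending a letter preserves equivalence. A shortest word of a class therefore has pairwise inequivalent prefixes, so its length is less than $K$. Moreover, whether $(w,x)\in C$ depends only on $x$ and the class of $w$.

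Call two views equivalent if they have the same state, the same tags and equivalent words. There are at most $|Q|(2K)^r\le N$ classes of views. Of two equivalent views, both or neither are faulty. Any move of one can be made by the other, with an equivalent result.

Suppose that $C$ is unsafe, and take a shortest sequence of moves from the initial view to a faulty one. It visits no class twice, so it has fewer than $N$ moves. In each store, replace the chosen word $w$ by a shortest equivalent word. This only replaces views by equivalent ones, so the sequence remains valid and still ends in a faulty view. A store now creates a word of length at most $K$, and any other move adds at most one letter. Hence all words in the sequence have length less than $K+N$.

For item 1, it thus suffices to search the finite graph of the views whose words have length less than $K+N$.

For item 2, the validity of our moves and the faultiness of the last view depend only on clauses $(w,m)$ and $(wm,\bot)$ with $|w|<K+N$. These have size less than $g(n)$. The same sequence therefore shows that the other contract is unsafe. ∎

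Call a sequence of clauses $c_1,\dots,c_k$ *admissible* if each $c_i$ has size less than $g^i(|\mathcal P|)$ and lies outside the contract generated by $c_1,\dots,c_{i-1}$. Let

$$h(x)=x\,g(x),\qquad L=F_{h,\omega^\omega}\big(g(|\mathcal P|)^2\big).$$

**Proposition 16.** *Admissible sequences have at most $L$ terms. If $q_f$ is not coverable, then one of them generates a safe contract.*

*Proof.* Encode a clause $(w,x)$ as the word $w\hat x$, with a fresh letter $\hat x$ for each $x\in\mathcal M\cup\{\bot\}$. Then $w\hat x\preceq w'\hat y$ if and only if $w\preceq w'$ and $x=y$. An admissible sequence thus becomes a bad sequence over $2|\mathcal M|+1\le g(|\mathcal P|)$ letters. Theorem 5, with $n=g(|\mathcal P|)$ and indices shifted by one, gives the bound $L$.

Suppose that $q_f$ is not coverable, so that $C^*$ is safe by Corollary 14. Among the admissible sequences made of clauses of $C^*$, which include the empty one, take a longest one $c_1,\dots,c_k$. It generates a contract $C\subseteq C^*$.

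If $C$ were unsafe, then by Lemma 15 with $n=g^k(|\mathcal P|)$, the contracts $C$ and $C^*$ would disagree on some clause of size less than $g^{k+1}(|\mathcal P|)$. This clause would lie in $C^*\setminus C$, so appending it would give a longer admissible sequence of clauses of $C^*$. Hence $C$ is safe. ∎

*Proof of Theorem 7.* Hardness is Proposition 6. For the upper bound, explore the tree of admissible sequences, ordered by prefix, and use Lemma 15 to test the contract generated at each node. By Lemma 11 and Proposition 16, $q_f$ is coverable if and only if none of these contracts is safe.

The tree has depth at most $L$, and every clause considered has size less than $B=g^{L+1}(|\mathcal P|)$. The number of nodes and the work at each node are therefore elementary in $B$. As $|\mathcal P|\le L$, the total time is bounded by a primitive recursive function of $L$. By the fact recalled in Section 2.2, COVER is in $\mathbf F_{\omega^\omega}$. ∎

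**Remark 17.** The algorithm never computes $L$. The tree of admissible sequences is finitely branching and, by Higman's lemma, has no infinite branch. Decidability alone thus follows from König's lemma, without any fast-growing function.

## 4 Conclusion

We have reproved that coverability in BNRA is decidable and $\mathbf F_{\omega^\omega}$-complete. The upper bound rests on three facts: a safe contract excludes $q_f$, the canonical contract is safe whenever $q_f$ is not coverable, and an unsafe contract fails on words of elementary length in the size of its generators. Whether a similar notion of contract exists for ordered values, a setting left open in [7], remains to be seen.

## References

1. P. A. Abdulla, M. F. Atig, A. R. Nair, K. Narayan Kumar, P. Saivasan. Parameterized reachability for register machines with data. arXiv:2610.08009, 2026.
2. D. Angluin. Learning regular sets from queries and counterexamples. *Information and Computation* 75(2), 87–106, 1987.
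3. P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS 2008*, 205–216.
4. G. Delzanno, A. Sangnier, R. Traverso. Parameterized verification of broadcast networks of register automata. *RP 2013*, LNCS 8169, 109–121.
5. G. Delzanno, A. Sangnier, R. Traverso, G. Zavattaro. On the complexity of parameterized reachability in reconfigurable broadcast networks. *FSTTCS 2012*, LIPIcs 18, 289–300.
6. C. Flanagan, S. Qadeer. Thread-modular model checking. *SPIN 2003*, LNCS 2648, 213–224.
7. L. Guillou, C. Mascle, N. Waldburger. Parameterized broadcast networks with registers: from NP to the frontiers of decidability. *FoSSaCS 2024*. arXiv:2306.01517.
8. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* s3-2(1), 326–336, 1952.
9. C. B. Jones. Tentative steps toward a development method for interfering programs. *ACM TOPLAS* 5(4), 596–619, 1983.
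10. C. Mascle. *Verification and synthesis of distributed systems with weak synchronisation.* PhD thesis, Université de Bordeaux, 2024.
11. A. Sangnier. Erratum to "Parameterized verification of broadcast networks of register automata", 2023.
12. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Computation Theory* 8(1), 3:1–3:36, 2016. arXiv:1312.5686.
13. S. Schmitz, Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. *ICALP 2011*, LNCS 6756, 441–452. Full version: arXiv:1103.4399.
14. I. Simon. Piecewise testable events. *Automata Theory and Formal Languages*, LNCS 33, 214–222, 1975.
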